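# Stable period doubling of any number of dissipative-soliton-resonance pulses in a loop-mirror laser model

Claude

*Autonomous unpublished manuscript*

**Abstract:** Period doubling has been observed in trains of up to three dissipative-soliton-resonance (DSR) pulses, over narrow ranges of pump power. We prove that a round-trip model of a loop-mirror laser supports stable period doubling of any number $N$ of DSR pulses, in all $2^{N-1}$ in-phase and anti-phase patterns. The pulse width has no upper limit and grows asymptotically linearly with the pump, while the two plateau powers are clamped by an equal-area rule. Period doubling itself stabilizes the sharing of energy: in the chirp-free model, every stationary state with two or more pulses is unstable. The stable states are obtained near the doubling threshold of the mirror, for slow gain and for weak dispersion and self-phase modulation.

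## 1. Introduction

A mode-locked fiber laser applies the same nonlinear transformation to its field on every round trip, which makes it a convenient system for studying bifurcations. Period doubling is among the most common of these. Tamura et al. saw it in a soliton ring laser [1], and Zhao et al. found it for several coexisting solitons [2]. Vladimirov et al. showed that a one-dimensional map of the nonlinear mirror governs the period doubling of continuous-wave emission in a loop-mirror laser [3].

Chang et al. introduced DSR, in which the pulse energy grows without bound while the peak power stays clamped [4]. Komarov et al. studied the competition and coexistence of several such pulses [5]. Whether the pulses share their energy stably is a delicate question. Kalashnikov et al. recently found that pairs of equal pulses persist in simulations, and pointed out that this does not establish stability against energy transfer between them [6].

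Wang et al. observed period doubling of one DSR pulse [7]. Hua et al. extended it to two and three pulses, with linear broadening over a few milliwatts of pump power [8]. Cheng et al. then found two- and three-pulse states in which only some of the pulses are doubled [9]. We know of no result for arbitrary pulse number, and of no proof of existence or stability even for one period-doubled DSR pulse. Here we give such a proof in a lumped model. The work is entirely analytical.

The closest mathematical work concerns ecological maps of the same form. Otto constructed non-spreading equilibria for a piecewise constant nonlinearity and found stable periodic localized states numerically for smooth ones [10]. Nestor and Li constructed period-two fronts for a piecewise constant nonlinearity [11]. The idea that an additional mode can overcome the attraction between two fronts is familiar in pattern formation [12].

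## 2. Model setup

The cavity contains a loop mirror, a Lorentzian spectral filter and a slow saturable gain. As in the multipulsing model of [13], well-separated pulses interact only through the gain. Finite separations are treated in Corollary 1. On round trip $n$, pulse $j$ has the envelope $A_n^j\in H^1(\mathbb R;\mathbb C)$, and

$$A_{n+1}^j=G_n\,[1-(1+i\delta_1)\partial_t^2]^{-1}\Big(\rho(\theta+|A_n^j|^2)\,e^{i\delta_2|A_n^j|^2}A_n^j\Big),\tag{1}$$

$$G_{n+1}=G_n+\gamma\Big[J-G_n\Big(1+E_s^{-1}\sum_{j=1}^N\int|A_n^j|^2dt\Big)\Big].\tag{2}$$

Time is in units of the inverse filter bandwidth. The parameters $J$, $E_s$ and $\gamma$ are the pump, the saturation energy and the gain recovery rate. Dispersion and self-phase modulation enter through $\delta_1$ and $\delta_2$.

The function $\rho(\varphi)=(1-q\cos^2\varphi)^{1/2}$ is the amplitude transmission of the loop mirror [14]. The bias $\theta$ is set by the polarization controllers, and $q=4k(1-k)$ for a coupler of ratio $k:(1-k)$. We fix $0.87\le q\le1$, which includes the 40/60 coupler of [8]. For $q=1$ we take $\rho=\sin\varphi$.

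We first locate the operating point.

**Lemma 1.** For each $\theta\in[0,\pi/2)$ there is a unique $\varphi\in(\pi/2,\pi)$ with $\int_\theta^\varphi\rho=(\varphi-\theta)\rho(\varphi)$. Put

$$r^2=P=\varphi-\theta,\qquad G_M=1/\rho(\varphi),\qquad f(u)=G_Mu\rho(\theta+u^2),\qquad F(u)=\int_0^uf .$$

Then $f(r)=r$, $2F(r)=r^2$, $f'(0)<1$, and $2F(u)<u^2$ on $(0,r)$.

The multiplier $f'(r)$ increases with $\theta$ and equals $-1$ at some $\theta_c\in(0,\pi/2)$. Near $\theta_c$ we have $f'(u)>f'(r)$ on $[0,r)$, and

$$\alpha:=f''(r)/4<0,\qquad \beta:=4\alpha^2+f'''(r)/6>0 .$$

*Proof.* The function $\Psi(\varphi)=\int_\theta^\varphi\rho-(\varphi-\theta)\rho(\varphi)$ vanishes at $\theta$, decreases up to $\pi/2$, and then increases to $\Psi(\pi)>0$. This gives $\varphi$. Since $\rho(\varphi)$ is the mean of a unimodal function, $\rho(\theta)<\rho(\varphi)$. The first claims follow from $u^2-2F(u)=\int_0^{u^2}[1-G_M\rho(\theta+s)]ds$.

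The mean $\rho(\varphi)$ exceeds the mean of $\rho$ over $[0,\pi]$. Because $\rho\ge\sin^2+\sqrt{1-q}\cos^2$, the latter is at least $(1+\sqrt{1-q})/2\ge(1-q)^{1/4}$. The identity $\rho''=-\rho+(1-q)\rho^{-3}$ then gives $\rho''<0$ on $[\pi/2,\varphi]$ and $\rho'''(\varphi)>0$. So $f'\ge0$ while $\theta+u^2\le\pi/2$, and $f''=2G_Mu(3\rho'+2u^2\rho'')<0$ from there up to $r$.

Now $f'(r)=1-2P\Lambda(\varphi)$, where $\Lambda=-\rho'/\rho$ increases on $[\pi/2,\varphi]$. Also $d\varphi/d\theta=[\rho(\varphi)-\rho(\theta)]/[P\rho'(\varphi)]<0$. Hence $P\Lambda$ decreases with $\theta$, and it tends to $0$ as $\theta\to\pi/2$.

The mean of $\cos^2$ over $[0,2\pi/3]$ exceeds $1/4$. At $\theta=0$, the Cauchy–Schwarz inequality therefore gives $\Psi(2\pi/3)<0$. Thus $\varphi>2\pi/3$ and $P\Lambda>2\pi q/[\sqrt3(4-q)]>1$. This gives $\theta_c$. There, with $\tau=-G_M\rho''(\varphi)>0$,

$$\beta=8/P+8P\tau+4P^3\tau^2+\tfrac43P^2G_M\rho'''(\varphi)>0.\qquad\square$$

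We take $\theta$ slightly below $\theta_c$ and define $\varepsilon>0$ by

$$f'(r)=-1-\varepsilon^2 .$$

Let $B=1-\partial^2$. The pulse edge $Q(y)$ is defined by $Q'=-(Q^2-2F(Q))^{1/2}$ and $Q(0)=r/2$. It solves $BQ=f(Q)$ and falls from $r$ to $0$ with exponential tails. Put

$$V=f'(Q)-f'(r)>0,\qquad w=V+\varepsilon^2 .$$

By Lemma 1, $V$ is comparable to $\min(1,e^{y\sqrt{2+\varepsilon^2}})$ and is increasing to the left of a fixed point. Moreover $|r-Q|+|Q'|+|Q''|\le CV$.

## 3. Theoretical results and discussion

We begin with one pulse at constant gain.

**Theorem 1.** Fix $\ell>\pi/2$, let $\delta_1=\delta_2=0$, and let $\varepsilon$ be sufficiently small. For every width $W\ge2\ell/\varepsilon$ there are a gain $G(W)$ and two positive, even, exponentially decaying profiles $u,v$ that Eq. (1) exchanges on each round trip. They depend smoothly on $W$ and have the following properties.

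(a) Both profiles equal $Q(|t|-W/2)+O(\varepsilon)$, and $c\varepsilon\le u(0)-v(0)\le C\varepsilon$.

(b) The gain and the mean energy $E=\frac12\int(u^2+v^2)$ satisfy $dG/dW>0$ and $dE/dW=r^2+O(\varepsilon^2)$. As $W\to\infty$, the quantities $G$, $u(0)^2$, $v(0)^2$ and $dE/dW$ converge exponentially to limits $G_\infty$, $P_+$, $P_-$ and $(P_++P_-)/2$. These obey

$$P_\mp=G_\infty^2\rho(\theta+P_\pm)^2P_\pm,\qquad G_\infty\sum_\pm\int_0^{P_\pm}\rho(\theta+s)\,ds=2\sqrt{P_+P_-},\tag{3}$$

and $P_+-P_-=4r\varepsilon/\sqrt\beta+O(\varepsilon^3)$.

(c) The linearized two-trip map has a semisimple double eigenvalue $1$, due to translation and optical phase. The rest of its spectrum lies in a disc of radius less than $1$.

The energy thus diverges at a finite gain with clamped plateau powers, which is the defining property of DSR.

Throughout the proof, $c$, $C$ and all $O(\cdot)$ bounds are independent of $\varepsilon$ and $W$, and $\|\cdot\|$ is the supremum norm. Set $L=W/2$, $y=t-L\in[-L,\infty)$, $h=G/G_M$, $u=m+d$ and $v=m-d$. The equations $Bv=hf(u)$ and $Bu=hf(v)$ become

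$$Bm=hf_+,\qquad Bd=-hf_-,\qquad f_\pm=\tfrac12[f(u)\pm f(v)].\tag{4}$$

We impose $m'(-L)=d'(-L)=0$ and $m(0)=r/2$, and treat $h$ as an unknown.

**The doubling envelope.** The first lemma gives the leading approximation to $d$.

**Lemma 2.** The problem $d_0''=(V-\varepsilon^2+\beta d_0^2)d_0$, $d_0'(-L)=0$, has a unique solution with $0<d_0\le\varepsilon/\sqrt\beta$. It is nonincreasing, and

$$d_0(-\ell/\varepsilon)\ge c\varepsilon,\qquad |d_0'|+\sqrt w\,d_0\le C\varepsilon^2.\tag{5}$$

For the operator $H=-\partial^2+V-\varepsilon^2+3\beta d_0^2$, there is a function $s$ with $1\le s\le C$, $s'(-L)=0$ and $Hs\ge w/4$.

*Proof.* The constant $\varepsilon/\sqrt\beta$ is a supersolution. Choose $\pi/(2\ell)<\omega<1$. A subsolution is $c\varepsilon$ for $y\le-\ell/\varepsilon$, continued by $c\varepsilon\cos\omega(\varepsilon y+\ell)$ to its first zero and by $0$ afterwards. This works because $V$ is exponentially small on its support.

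Monotone iteration gives a maximal solution $d_0$. Any other positive solution $d_1\le d_0$ satisfies $\int d_0d_1(d_0^2-d_1^2)=0$, which proves uniqueness.

To the right of a fixed point, $d_0$ is convex and bounded, hence decreasing. To the left of that point, $V$ increases. On a maximal interval with $d_0'>0$, the ratio $d_0''/d_0$ would start nonnegative and increase, so $d_0'$ could not return to zero. Hence $d_0'\le0$.

The function $e=d_0'^2+\varepsilon^2d_0^2-\beta d_0^4/2$ satisfies

$$e'=V(d_0^2)'\le0,\qquad e(\infty)=0,\qquad c\varepsilon^4\le e(-L)\le C\varepsilon^4 .$$

So $|d_0'|\le C\varepsilon^2$ and $c\,d_0(0)^2\le e(0)\le C\varepsilon^4$. Thus $d_0\le C\varepsilon^2(1+\max(-y,0))$, which proves (5).

Where $V\le3\varepsilon^2$, these bounds give $e(-L)-e(y)=o(\varepsilon^4)$. With $Y=\sqrt\beta\,d_0/\varepsilon\le1$, we therefore have $Y'^2+\varepsilon^2Y^2\ge\varepsilon^2/K$ in that region, for some constant $K$. Direct calculation gives $HY=2\varepsilon^2Y^3$ and

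$$H(1-KY^2)=2KY'^2+(V-\varepsilon^2)(1+KY^2)+\varepsilon^2Y^2(3-KY^2)\ge w/2-4K\varepsilon^2Y^2 .$$

The inequality uses the bound on $Y'^2$ where $V\le3\varepsilon^2$, and $V-\varepsilon^2\ge w/2$ elsewhere. Take $s=1-KY^2+K_1Y$, with $K_1\ge K$ so large that $4KY^2\le\frac14+2K_1Y^3$ for $0\le Y\le1$. $\square$

**A linear estimate uniform in the width.** The linearization of (4) in $(m,d,h)$ is $\mathcal L_1\Phi-\kappa Z$, where $\Phi=(\mu,\eta)$ and

$$\mathcal L_z\Phi=\big(B\mu-z(a\mu+b\eta),\ B\eta+z(b\mu+a\eta)\big),$$

$$a=\tfrac h2[f'(u)+f'(v)],\qquad b=\tfrac h2[f'(u)-f'(v)],\qquad Z=(f_+,-f_-).$$

We work in the neighborhood

$$\|m-Q-\alpha d_0^2\|+\varepsilon\|d-d_0\|+|h-1|=O(\varepsilon^4).\tag{6}$$

There, Taylor expansion and (5) give

$$a=f'(Q)+(3\beta-8\alpha^2)d_0^2+O(\varepsilon^4),\quad b=4\alpha d_0+O(\varepsilon^2),\quad Z=\big(f(Q)+O(\varepsilon^2),\,O(\varepsilon)\big).\tag{7}$$

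**Lemma 3.** Let $|z-1|\le C_1\varepsilon$ and $\operatorname{Re}z\le1+c_0\varepsilon^2$, where $C_1$ is any fixed constant and $c_0>0$ is small. Consider

$$\mathcal L_z\Phi-\kappa Z=(R_1,R_2),\qquad\mu(0)=x_0,$$

with either the Neumann condition $\Phi'(-L)=(x_1,0)$ or the Dirichlet condition $\Phi(-L)=(x_1,0)$. There is a unique bounded solution $(\Phi,\kappa)$, analytic in $z$. With $\mathcal D=\|R_1\|+\varepsilon\|R_2/w\|+|x_0|+|x_1|$,

$$\|\mu\|+\varepsilon\|\eta\|+|\kappa|\le C\mathcal D,\qquad \kappa=\frac2{r^2}\int_{-L}^\infty R_1Q'+O(\varepsilon\mathcal D).\tag{8}$$

*Proof.* We solve two scalar problems and then couple them.

First consider $(B-f'(Q))\nu-\kappa f(Q)=R$, with the boundary conditions imposed on $\mu$. Its bounded solutions are

$$\nu(y)=Q'(y)\Big[\frac{x_0}{Q'(0)}+\int_0^y\frac{dx}{Q'(x)^2}\int_x^\infty(R+\kappa f(Q))Q'\Big].$$

Put $I=\int_{-L}^\infty RQ'-\kappa F(Q(-L))$ and $\tilde Q=Q'\int_0^yQ'^{-2}$. Up to an error $O(\|R\|+|\kappa|+|x_0|)$ in $C^1$, the function $\nu$ equals $0$ for $y\ge0$ and $I\tilde Q$ for $y\le0$. Both $\tilde Q$ and $\tilde Q'$ grow exponentially toward $-L$. Either boundary condition therefore determines $\kappa$ and makes $I$ exponentially small relative to the data. Since $F(r)=r^2/2$, this gives (8) for the scalar problem.

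Next consider $(H+\zeta)\eta=R$ with a homogeneous boundary condition, where $\operatorname{Re}\zeta\ge-w/(8\|s\|)$. The maximum principle for $|\eta/s|^2$ gives $\|\eta\|\le C\|R/w\|$. Existence follows by exhaustion with finite intervals.

In the full system, substitute $\mu=\nu+2\alpha d_0\eta$. By (7), the second equation becomes

$$(H+\zeta)\eta=R_2-zb\nu+\kappa Z_2,\qquad \zeta=1-z+O(|z-1|w+\varepsilon^3).\tag{9}$$

The condition on $\zeta$ holds for small $c_0$. With $\Xi=\varepsilon\|R_2/w\|+\|\nu\|+|\kappa|$, we obtain $|\eta|+|\eta'|\le C\Xi/\varepsilon$ and $|\eta''|\le C(w+\varepsilon)\Xi/\varepsilon$. The first equation becomes

$$(B-f'(Q))\nu-\kappa f(Q)=R_1+2\alpha(d_0\eta)''+[zb-2\alpha(1-za)d_0]\eta+O(\varepsilon)\nu+O(\varepsilon^2)\kappa.\tag{10}$$

Since $1-za=2+O(w+\varepsilon)$, the square bracket is $O(\varepsilon^2)$. By (5), every term after $R_1$ is $O(\varepsilon\Xi)$, and $\nu(0)=x_0+O(\varepsilon\Xi)$. Solving (9) and (10) alternately is therefore a contraction with factor $O(\varepsilon)$, and (8) follows. $\square$

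**Existence of the period-doubled pulse.** Insert $(m,d,h)=(Q+\alpha d_0^2,d_0,1)$ into (4). By (5), the two residuals are

$$-\alpha(d_0^2)''+O(wd_0^2+\varepsilon^4)=O(\varepsilon^4),\qquad O(Vd_0^3+\varepsilon^5)=O(\varepsilon^5).$$

The boundary errors are $O(\varepsilon^4)$, so $\mathcal D=O(\varepsilon^4)$.

Across the ball (6), $a$ and $Z_1$ vary by $O(\varepsilon^4)$, while $b$ and $Z_2$ vary by $O(\varepsilon^3)$. The linearization thus varies by $O(\varepsilon^2)$ in the norms of Lemma 3. The contraction principle gives a unique solution in the ball.

Uniqueness in Lemma 2 makes $d_0$ continuous in $L$. Smooth dependence of the solution on $L$ then follows from the implicit function theorem, after stretching the interval near $-L$.

Beyond a fixed value of $y$, both $hf(u)/u$ and $hf(v)/v$ lie in $(0,1-c)$. The maximum principle gives positivity and exponential decay there. Together with (5) and (6), this proves (a).

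**Broadening.** Stability will depend on the sign of $dG/dW$, which is exponentially small for wide pulses. We determine it from the curvatures at the pulse center, $p_1=m''(-L)$ and $p_2=d''(-L)$.

**Lemma 4.** We have $|p_1|<\sqrt\varepsilon\,|p_2|$ and $|p_2|\le C\varepsilon^3e^{-c\varepsilon L}$.

*Proof.* On the plateau $-L\le y\le-\varepsilon^{-1/2}$, Eqs. (4)–(6) and interpolation give $m',m''=O(\varepsilon^3)$ and $d'=O(\varepsilon^2)$. The pair $(\mu,\eta)=(m',d')$ vanishes at $-L$, and on the plateau it solves

$$\mu''=(1-a)\mu-b\eta,\qquad\eta''=(1+a)\eta+b\mu,\qquad 1+a=O(\varepsilon^2),\quad b=O(\varepsilon).\tag{11}$$

Suppose that $|p_1|\ge\sqrt\varepsilon|p_2|$. Then $p_1\ne0$, since otherwise $(\mu,\eta)\equiv0$. Changing the sign of $(\mu,\eta)$ if necessary, take $\mu'(-L)>0$. Put $X=\mu+\mu'$ and $T=|\eta'|+|\eta|/2$.

As long as $X\ge\sqrt\varepsilon T$, we have $\mu\ge0$ and $X'\ge X-C\varepsilon T>0$. Hence $\mu\le X$ and $T'\le T/2+C\varepsilon X$. It follows that

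$$(X-\sqrt\varepsilon T)'\ge(\tfrac12-C\sqrt\varepsilon)X>0 .$$

So $X\ge\sqrt\varepsilon T$ on the whole plateau, which forces $d'=O(\varepsilon^{5/2})$. But $d$ falls from at least $c\varepsilon$ at $y=-\ell/\varepsilon$ to $O(\varepsilon^{3/2})$ at $y=-\varepsilon^{-1/2}$. This contradiction proves the first claim.

For $x\ge1/\varepsilon$, let $M(x)=\sup_{[-L,-x]}(|\mu|+\varepsilon|\eta|)\le C\varepsilon^3$. If $L-x\ge c/\varepsilon$, then (11) and interpolation give $|\mu'|+|\eta'|\le CM(x)$ on that interval.

Multiply $(\mu,\eta)$ by a smooth cutoff that falls from $1$ to $0$ across $[-x-K/\varepsilon,-x]$. The product solves the Dirichlet problem of Lemma 3 with $z=1$, $\kappa=0$ and $\mathcal D\le CM(x)/K$. For large fixed $K$ this gives $M(x+K/\varepsilon)\le M(x)/2$. Iteration proves the second claim. $\square$

Let $\Delta=\partial_L(m,d)$ at fixed $y$, and let $\dot h=dh/dL$. Then

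$$\mathcal L_1\Delta=\dot hZ,\qquad\Delta_1(0)=0,\qquad\Delta'(-L)=(p_1,p_2).\tag{12}$$

Let $\xi$ be the bounded solution of $H\xi=0$ with $\xi'(-L)=-1$. Subtract from it $\varepsilon^{-1}\chi(\varepsilon(y+L))$, where $\chi'(0)=-1$ and $\chi$ vanishes beyond $1$. The maximum principle then gives $0\le\xi\le C/\varepsilon$.

Thus $|\xi''|\le C\varepsilon$ on $[-L,-L+1/\varepsilon]$, and so $0\le\xi(-L+x)\le\xi(-L)-x+C\varepsilon x^2$ there. Taking $x$ to be a small multiple of $1/\varepsilon$ gives $\xi(-L)\ge c/\varepsilon$.

Write $\Delta=-p_2(2\alpha d_0\xi,\xi)+\tilde\Delta$. By the calculations (9) and (10), $\tilde\Delta$ solves the Neumann problem of Lemma 3 with $\mathcal D=O(|p_1|+\varepsilon|p_2|)=O(\sqrt\varepsilon|p_2|)$. Hence

$$\|\Delta_1\|+\varepsilon\|\Delta_2\|\le C|p_2|,\qquad\Delta_2(-L)=-p_2\xi(-L)+O(|p_2|/\sqrt\varepsilon).\tag{13}$$

Equation (4) conserves $u'v'-uv+h[F(u)+F(v)]$, which vanishes at infinity. At the pulse center, therefore,

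$$h[F(u)+F(v)]=uv.\tag{14}$$

Differentiate (14) in $L$, using $v-hf(u)=v''$ and $u-hf(v)=u''$. By (13) and Lemma 4,

$$\dot h\,[F(u)+F(v)]=2[p_1\Delta_1(-L)-p_2\Delta_2(-L)]=2p_2^2\big[\xi(-L)+O(\varepsilon^{-1/2})\big]>0.\tag{15}$$

For the energy,

$$\frac{dE}{dW}=(m^2+d^2)\big|_{y=-L}+2\int_{-L}^\infty(m\Delta_1+d\Delta_2).$$

The first term is $r^2+O(\varepsilon^2)$. The integral is $O(L|p_2|)$, which is $O(\varepsilon^2)$ and decays exponentially in $L$.

By (13), (15) and Lemma 4, the gain and the central amplitudes converge exponentially, while $p_1,p_2\to0$. Equations (4) and (14) then give (3). In the limit, the second equation of (4) reads $-\varepsilon^2+\beta d^2=O(\varepsilon^4)$. Since $P_+-P_-=4md$, this completes (b).

**Stability.** Real and imaginary perturbations decouple.

For imaginary perturbations, put $\tau_u=hf(u)/u>0$ and $\tau_v=hf(v)/v>0$. The two-trip map has the same nonzero spectrum as the nonnegative self-adjoint operator $\tau_u^{1/2}B^{-1}\tau_vB^{-1}\tau_u^{1/2}$ on $L^2$. This operator has a strictly positive kernel, essential spectrum below $1$, and the positive eigenfunction $\tau_u^{1/2}u$ with eigenvalue $1$. The top eigenvalue of such an operator is simple and has a positive eigenfunction [15]. Two positive functions cannot be orthogonal, so the top eigenvalue is $1$.

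For real perturbations, one round trip acts on the pair of profiles by

$$\mathcal M=B^{-1}\begin{pmatrix}a&b\\-b&-a\end{pmatrix},\qquad \mathcal L_z=B(1-z\mathcal M).$$

The square $\mathcal M^2$ is the direct sum of the two-trip linearizations at $u$ and at $v$, which have the same nonzero spectrum. Exchanging $\mu$ and $\eta$ shows that the spectrum of $\mathcal M$ is symmetric under $\lambda\to-\lambda$. Its essential spectral radius is $hf'(0)<1$. Even and odd perturbations give the Neumann and Dirichlet problems on $[-L,\infty)$.

The diagonal part of $\mathcal M$ is self-adjoint on $H^1$, and the remainder has norm $O(\varepsilon)$. We claim that

$$\Big|\int a|\mu|^2\Big|\le(1+C\varepsilon^2)\|\mu\|_{H^1}^2 .$$

The lower bound follows from $a\ge-1-C\varepsilon^2$. For the upper bound, $B-f'(Q)\ge0$ on the whole line because its null solution $Q'$ has no zeros, while $f'(Q)<0$ for $y<-L/2$. A quadratic partition of unity on $[-L,-L/2]$ combines these two facts with error $O(L^{-2})=O(\varepsilon^2)$.

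Consequently, every eigenvalue with $|\lambda|\ge1$ lies within $O(\varepsilon)$ of $\pm1$. By symmetry it suffices to consider $z=1/\lambda$ in the region of Lemma 3.

For either homogeneous boundary condition, let $(\Phi_z,\kappa(z))$ be the solution with $R=0$ and $\mu(0)=Q'(0)$. By uniqueness, an eigenvalue requires $\kappa(z)=0$, and its eigenspace is one-dimensional. Differentiating in $z$ shows that a Jordan chain would also require $\kappa'(z)=0$.

The difference $\Phi_z-(Q',0)$ has the data

$$R_1=(z-1)f'(Q)Q'+O(\varepsilon^4),\qquad R_2=-zbQ',$$

and an exponentially small boundary error. So $\mathcal D=O(|z-1|+\varepsilon^2)$, and (8) gives

$$\kappa(z)=k_0(z-1)+O(\varepsilon|z-1|+\varepsilon^3),\qquad k_0=\frac2{r^2}\int_{\mathbb R}(Q'^2+Q''^2)>0 .$$

All zeros thus satisfy $z-1=O(\varepsilon^3)$. By Rouché's theorem on $|z-1|=c_0\varepsilon^2/2$, there is exactly one zero, and it is simple.

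For odd perturbations this zero is $z=1$, the translation mode.

For even perturbations, (12) shows that $(m',d')-\Delta$ satisfies the Neumann condition, with $\kappa=-\dot h$. Its first component at $y=0$ is $m'(0)=Q'(0)+O(\varepsilon^4)$. Hence $\kappa(1)<0$ by (15). Since $\kappa(1+c_0\varepsilon^2/2)>0$, the zero is real and greater than $1$, so $|\lambda|<1$. This proves (c) and completes Theorem 1. $\square$

**Multiple pulses.** We now restore gain saturation. A pattern $\sigma\in\{+,-\}^N$ specifies whether each pulse has profile $u$ or $v$ on even round trips. Define

$$J_N(W)=G(W)\,[1+NE(W)/E_s].\tag{16}$$

By Theorem 1, $J_N$ has positive derivative and tends to infinity.

**Theorem 2.** Fix $\varepsilon$ as in Theorem 1. Take any $N\ge1$ and any pump $J>J_N(2\ell/\varepsilon)$, and define $W$ by $J_N(W)=J$. Let $\gamma>0$ be sufficiently small, and then let $|\delta_1|,|\delta_2|$ be sufficiently small.

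For every pattern $\sigma$, Eqs. (1) and (2) have an $N$-pulse state that repeats every two round trips up to optical phases, with every pulse period doubled. Its profiles tend to those of Theorem 1 as these small parameters tend to zero. Every nearby state converges to it exponentially, up to shifts in the position and phase of each pulse.

The patterns $\sigma$ and $-\sigma$ are the two phases of one cycle, so there are $2^{N-1}$ cycles. The same mirror setting serves for all $N$, and the smallness conditions are uniform on compact pump intervals. Equation (16) and Theorem 1(b) give the broadening law

$$\frac{dW}{dJ}\longrightarrow\frac{2E_s}{NG_\infty(P_++P_-)}\qquad(W\to\infty),\tag{17}$$

with exponentially small error.

*Proof.* First let $\delta_1=\delta_2=0$, and restrict to real even fields. By Theorem 1(c), each pulse is a nondegenerate fixed point of the two-trip map at constant gain. Divide the two-trip gain equation by $\gamma$. At $\gamma=0$ it reduces to (16), for every pattern. Since $dJ_N/dG>0$, the implicit function theorem gives a state for small $\gamma$.

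At $\gamma=0$, the linearization on real even fields is block triangular. Its field blocks have spectral radius below $1$. The gain contributes a simple eigenvalue $1$, whose right eigenvector is the derivative of the state with respect to $G$ and whose left eigenvector is the gain coordinate. First-order perturbation theory moves it to

$$1-2\gamma\,dJ_N/dG+O(\gamma^2)<1 .$$

Odd real perturbations and imaginary perturbations leave the energy unchanged to first order, so they decouple pulse by pulse. Each such block is close to its counterpart in Theorem 1, and symmetry keeps its simple eigenvalue at $1$. Thus $1$ is semisimple with multiplicity $2N$, and the remaining spectrum lies strictly inside the unit circle.

Nonzero $\delta_1,\delta_2$ perturb the map smoothly and preserve all its symmetries. On even fields, introduce the $N$ two-trip phase advances as unknowns and fix the $N$ optical phases. The implicit function theorem continues the state. After the phase advances are factored out, its symmetry orbit is a smooth $2N$-dimensional manifold of fixed points, and the spectral gap persists.

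In tubular coordinates with an adapted norm, the distance $e_n$ to this manifold obeys

$$e_{n+2}\le\vartheta e_n+Ce_n^2,\qquad\vartheta<1.\tag{18}$$

Positions and phases change by $O(e_n)$ per step. They therefore converge, and $e_n$ decays exponentially. $\square$

The pulses can also be placed in a single field.

**Corollary 1.** Superpose the $N$ pulses of Theorem 2 with centers at least $S$ apart, and evolve the sum as one field under (1) and (2). For large $S$, it stays within $Ce^{-cS}$ of such a period-doubled superposition for at least $e^{cS/2}$ round trips. Here $c$ and $C$ depend on the state.

*Proof.* Measure pulse $j$ in $H^1$ with weight $\cosh\omega(t-t_j)$, where $t_j$ is its initial center. For small $\omega>0$, the spectral gap and (18) persist.

Write the field as $\sum_jA^j$. Distribute the cross terms of the nonlinearity among the $A^j$ by a smooth partition of unity that assigns each point to its nearest center. Each cross term contains a factor from a distant pulse, so it is $O(e^{-cS})$ in the weighted norm. The cross terms in the energy obey the same bound.

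Thus (18) holds with an added term $Ce^{-cS}$. Both $e_n$ and the drift per step remain $O(e^{-cS})$ until some center has moved by one time unit, which takes more than $e^{cS/2}$ round trips. $\square$

Without period doubling, the same model cannot share its energy stably.

**Theorem 3.** Let $\delta_1=\delta_2=0$. For every $\theta\in(0,\pi/2)$, $\gamma>0$ and $J>0$, any stationary state of (1) and (2) with at least two nonzero pulses is linearly unstable.

*Proof.* Each pulse solves $A''=[1-G\rho(\theta+|A|^2)]A$. Its real and imaginary parts have zero Wronskian, so it is real up to a constant phase. The first integral

$$A'^2=\int_0^{A^2}[1-G\rho(\theta+s)]\,ds$$

requires $G\rho(\theta)<1$. It also shows that all nonzero pulses are shifted copies of one profile $U$, up to phase.

The null solution $U'$ of $B-hf'(U)$ changes sign, so this operator has a negative eigenvalue. Hence the one-trip linearization $B^{-1}hf'(U)$, which is self-adjoint on $H^1$, has an eigenvalue $\lambda>1$ with some eigenfunction $\psi$. Perturb one pulse by $\psi$ and another by $-\psi$. The total energy is unchanged to first order, so the gain does not respond and the perturbation grows as $\lambda^n$. $\square$

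**Discussion.** The mechanism is visible on expanding (14) with (6). At the pulse center,

$$r^2(G/G_M-1)=\varepsilon^2d^2-\beta d^4/2+O(\varepsilon^6).$$

An alternating plateau needs extra gain to hold its edges still. A wider pulse alternates more strongly and needs more of it. At a common gain, a pulse that has become too wide therefore shrinks, and one that has become too narrow grows. Equation (15) shows that this restoring effect never changes sign, although it weakens exponentially with the width. The instability in Theorem 3 can likewise be very slow, so it is compatible with long-lived undoubled trains.

Equations (3) and (17) reproduce the clamped powers and linear broadening reported in [7,8]. The condition on the bias is independent of $N$. This agrees with the observation in [8] that doubled multi-pulse states arose at settings where the single pulse was already doubled.

The theory also predicts anti-phase trains. With equally many $+$ and $-$ pulses, the total energy does not alternate, so a detector that does not resolve the pulses would miss the doubling.

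The comparison with experiment is qualitative. The lasers in [7–9] have substantial self-phase modulation, whereas the proof requires it to be weak. We have not estimated the admissible sizes of $\varepsilon$, $\gamma$, $\delta_1$ and $\delta_2$. Theorem 2 does not cover the partly doubled trains of [9].

## 4. Conclusion

In a round-trip model of a loop-mirror laser, period doubling of DSR pulses is limited neither to three pulses nor to a bounded range of widths. For every pulse number and every in-phase or anti-phase pattern, a stable period-doubled state exists at any pump above a threshold, provided the gain is slow enough and the chirp weak enough. Its plateau powers approach the values fixed by an equal-area rule, and its width grows asymptotically linearly with the pump, with slope proportional to $1/N$. Stationary multi-pulse states of the chirp-free model are always unstable, so the doubling is what keeps the pulse energies balanced.

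## References

1. K. Tamura, C. R. Doerr, H. A. Haus, and E. P. Ippen, IEEE Photon. Technol. Lett. **6**, 697 (1994).
2. L. M. Zhao, D. Y. Tang, T. H. Cheng, and C. Lu, Opt. Commun. **273**, 554 (2007).
3. A. G. Vladimirov et al., "Dynamics of a class A nonlinear mirror mode-locked laser," arXiv:1904.04127 (2019).
4. W. Chang, A. Ankiewicz, J. M. Soto-Crespo, and N. Akhmediev, Phys. Rev. A **78**, 023830 (2008).
5. A. Komarov, F. Amrani, A. Dmitriev, K. Komarov, and F. Sanchez, Phys. Rev. A **87**, 023838 (2013).
6. V. L. Kalashnikov, A. Rudenkov, E. Sorokin, and I. T. Sorokina, arXiv:2609.30522 (2026).
7. Y. Wang et al., "Period-doubling bifurcation of dissipative-soliton-resonance pulses in a passively mode-locked fiber laser," arXiv:1911.07026 (2019).
8. L. Hua et al., "Period doubling of multiple dissipative-soliton-resonance pulses in a fibre laser," OSA Continuum **3**, 911 (2020); arXiv:1912.00351.
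9. Z. Cheng et al., "Period doubling and merging of multiple dissipative-soliton-resonance pulses in a fiber laser," Appl. Opt. **60**, 3322 (2021).
10. G. Otto, *Non-spreading Solutions in an Integro-Difference Model Incorporating Allee and Overcompensation Effects*, Ph.D. thesis, University of Louisville (2017).
11. M. Nestor and B. Li, arXiv:2202.00234 (2022).
12. H. Riecke, "Localized structures in pattern-forming systems," arXiv:patt-sol/9810002 (1998).
13. F. Li, P. K. A. Wai, and J. N. Kutz, J. Opt. Soc. Am. B **27**, 2068 (2010).
14. N. J. Doran and D. Wood, Opt. Lett. **13**, 56 (1988).
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.43.
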